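\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Tcl}{\mathsf{T}^{\mathrm{cl}}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\tm}[1]{\langle #1 \rangle}
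\newcommand{\md}{{\bigcirc}}
\newcommand{\defeq}{\mathrel{:\equiv}}

\title{Natural numbers from finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In predicative univalent type theory, the natural numbers can be constructed from the circle.
We show that they cannot be constructed from univalent universes and truncations alone.
This remains so after adding coinductive types, weak excluded middle, and any classically valid axioms of bounded universe level.
We then determine which finite complexes, taken as higher inductive types, can replace the circle.
Up to one classical axiom, they are exactly those with an infinite homotopy group.
The axiom can be omitted if the fundamental groups are virtually solvable, but not in general.
For example, the real projective plane yields the natural numbers and its suspension does not.
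\end{abstract}

\section{Introduction}

Dedekind obtained the natural numbers from an arbitrary infinite set, as the least subset containing a given point and closed under a given injection.
This definition quantifies over all subsets, including the one being defined.
If subsets are sorted into levels, it gives only a descending sequence of approximations, each supporting induction for properties of bounded level.
G\"odel~\cite{godel} left open whether this defect can be repaired in ramified type theory, and Myhill~\cite{myhill} showed that it cannot.

Univalent type theory also has levels, in the form of its universes, but it has means that ramified type theory lacks.
Types can be computed, and the identity types of a universe contain whole symmetric groups.
With truncations, a hierarchy of univalent universes provides infinite sets, quotients, and Eilenberg--MacLane spaces.
Moreover, induction can appear where none was assumed.
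Rose~\cite{rose} constructed the natural numbers predicatively from the circle, a higher inductive type without recursive constructors.
Sattler and W\"arn~\cite{sw} gave a simpler construction that uses no universes.
Conversely, the natural numbers give the circle, using univalence and propositional truncation~\cite{bbgs}.

Two questions remain.
Is a higher inductive type such as the circle needed at all, or do univalent universes and truncations suffice?
And if one is needed, which ones will do?
It is generally expected that some such assumption is needed, but we know of no proof.
The obvious higher model without natural numbers, that of $\pi$-finite spaces, lacks universes closed under the type formers~\cite{anel}.
As for the second question, the circle is the only finite complex for which we know an earlier answer.

In this paper, we answer the first question, and we answer the second for finite complexes.
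Univalent universes and truncations do not suffice, even together with all M-types, weak excluded middle, and excluded middle and choice for any fixed universe (Theorem~\ref{thm:negative}).
A finite complex does not help if all its homotopy groups are finite.
Every other finite complex yields the natural numbers, possibly with the help of one classical axiom (Theorem~\ref{thm:positive}).
In particular, each sphere of positive dimension yields them outright.
Our constructions use universes, so they do not subsume the universe-free result of~\cite{sw}.

The idea behind the negative result is to let small and large types live in different toposes.
We interpret the first few universes by the modal types for a lex modality and leave the others alone.
A small natural number type with large elimination would then have to be modal and also equivalent to the true natural numbers.
So we need a modality that respects sums and truncations, but not the natural numbers.
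Taking ultrapowers is such a modality.
It fixes a space exactly when all its homotopy sets are finite, which explains the dividing line.

For the positive result, we start from a set with a permutation $\sigma$ that resembles the successor on the integers.
Predicatively, we cannot form the subgroup generated by $\sigma$.
However, a cohomology class of a finite complex can be given coefficients in any group containing $\sigma$, of whatever size.
Evaluating the class on all spheres in the complex therefore produces one fixed subgroup that lies below all of these groups.
This takes the place of Dedekind's intersection.

\section{Setting: univalence without induction}

We write $\T$ for the following theory.
It is intensional Martin-L\"of type theory with dependent sums, dependent products, identity types, $\zero$, $\one$, and binary sums $A \sqcup B$.
It has Tarski universes $\U_0, \U_1, \ldots$ closed under these type formers.
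Each universe has a code in the next and a lifting map into it, and every type lies in some universe.
We impose no equations between codes, and we suppress decoding and lifting.
We assume function extensionality and univalence.
For each $n \geq -1$, every universe is closed under $n$-truncation, whose universal property holds with respect to the $n$-types of all universes.
There are no other inductive types and there is no resizing.
An \emph{extension} of $\T$ is obtained by adding closed axioms.

Notation follows~\cite{hottbook}.
We write $\Prop_l$ and $\Set_l$ for the types of propositions and sets in $\U_l$.
Predicates, subsets, and subgroups are proposition-valued, and the words ``or'' and ``for some'' are truncated when used in them.
Levels $l, m$ and dimensions $n$ are always external.
The usual facts about $n$-types and connected types are available for each fixed $n$.
Our metatheory is ZFC, with infinitely many inaccessible cardinals for the independence results.

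\subsection{Spaces of terms}

Fix an extension of $\T$.
Its contexts form a fibration category~\cite{akl}.
By a theorem of Kapulkin~\cite{kapulkin}, the localization $\C$ at the equivalences is a locally cartesian closed $\infty$-category.
Its slice over $\Gamma$ is presented by the types in context $\Gamma$, and dependent products compute the right adjoints to pullback.
In particular, all colimits that exist in $\C$ are stable under pullback.

For a type $X$ in context $\Gamma$, we write $\tm{X}_\Gamma$ for the space of maps $\one \to X$ in this slice, omitting $\Gamma$ if it is empty.
The components of $\tm{X}_\Gamma$ are the terms of $X$ up to identification, and its path spaces are the spaces of terms of the identity types.
Thus $\tm{X}_\Gamma$ is $n$-truncated if $X$ is an $n$-type, and $\pi_n \tm{X}_\Gamma \cong \pi_0 \tm{\Omega^n X}_\Gamma$ if $X$ is pointed.

\subsection{Complexes as higher inductive types}

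By a \emph{finite complex} we mean a finite simplicial complex $K$, which we also regard as a space.
For a type $X$, we write $X^K$ for the limit of the constant diagram of shape $K$ with value $X$, so that $\tm{X^K}_\Gamma \simeq \Map(K, \tm{X}_\Gamma)$.
Computed as a Reedy limit, $X^K$ is an iterated dependent sum with one component for each simplex, and it can be written down effectively from $K$.
For example, the boundary of a triangle gives
\[
\textstyle\sum_{x, y, z : X} (x = y) \times (y = z) \times (x = z).
\]

The extension $\T[K]$ postulates a type $|K| : \U_0$ and an element of $|K|^K$ such that, for every $l$ and all $X : \U_l$, the induced map
\[
(|K| \to X) \to X^K
\]
is an equivalence.
This is the higher inductive type with a constructor for each simplex of $K$.
Since $\C$ is locally cartesian closed, the universal property says exactly that $|K|$ is a colimit in $\C$ of the constant diagram of shape $K$ with value $\one$.
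We say that an extension \emph{has $K$} if this colimit exists.
If $K$ and $X$ are pointed, we then have an equivalence
\begin{equation}\label{eq:pointed}
\tm{|K| \to_* X}_\Gamma \simeq \Map_*(K, \tm{X}_\Gamma)
\end{equation}
that is natural in $X$ and $\Gamma$.

\begin{lemma}\label{lem:covering}
Let $p : L \to K$ be a covering with finite, possibly empty fibers.
If an extension has $K$, then it has $L$.
\end{lemma}

\begin{proof}
By univalence, $\tm{\Set_0}$ is the groupoid of closed sets in $\U_0$ and equivalences between them.
Sending a finite set to the corresponding sum of copies of $\one$ turns the monodromy of $p$ into a map $K \to \tm{\Set_0}$.
This gives a family $E : |K| \to \Set_0$.
Pull back $\sum_{x : |K|} E(x)$ along the colimiting cocone of $|K|$.
The resulting diagram $K \to \C$ takes values in sets, so it is determined by its action on the fundamental groupoid.
By construction, it is the diagram $x \mapsto \coprod_{p^{-1}(x)} \one$.
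Its colimit is $\sum_{x : |K|} E(x)$, because colimits are stable under pullback.
But a colimit of this diagram is a colimit of the constant diagram of shape $L$ with value $\one$.
\end{proof}

\section{Natural numbers and homotopy groups}

Consider a type $N$ with $0 : N$ and $S : N \to N$.
It has \emph{induction for $\U_l$} if, for every $C : N \to \U_l$ with $c_0 : C(0)$ and $c_S : \prod_{x : N} C(x) \to C(Sx)$, there is $g : \prod_{x : N} C(x)$ with identifications $g(0) = c_0$ and $g(Sx) = c_S(x, g(x))$.
An extension \emph{has natural numbers} if there is a closed such $N$ that provably has induction for $\U_l$, for each $l$.

Let $\Tcl$ extend $\T$ by a natural number type $\N : \U_0$, by pushouts, excluded middle, and the axiom of choice in every universe, and by all true sentences of first-order arithmetic about $\N$.
A \emph{classical axiom} is a closed type of $\T$ that is inhabited in $\Tcl$.
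Examples are excluded middle, choice, and resizing for fixed universes.
Another example is the existence of a type in $\U_0$ with induction for a fixed universe.

\emph{Weak excluded middle} states $\neg A \sqcup \neg\neg A$ for propositions $A$.
The \emph{M-type} of $A : \U_l$ and $B : A \to \U_l$ is a coalgebra in $\U_l$ for $X \mapsto \sum_{a : A} (B(a) \to X)$ that is final among the coalgebras of all universes.

We can now state our two results.

\begin{theorem}\label{thm:negative}
Let $\Phi$ be a set of classical axioms that all lie in $\U_m$.
Extend $\T$ by
\begin{enumerate}
\item the axioms in $\Phi$,
\item weak excluded middle and M-types in every universe,
\item the type $|K|$ for every finite complex $K$ whose homotopy groups are all finite.
\end{enumerate}
In this extension, no closed type in $\U_m$ provably has induction for $\U_{m+1}$.
Since $m$ may be increased, the extension does not have natural numbers.
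\end{theorem}

\begin{theorem}\label{thm:positive}
Let $K$ be a finite complex with an infinite homotopy group.
\begin{enumerate}
\item[(a)] If the fundamental groups of $K$ are virtually solvable, for example finite or abelian, then $\T[K]$ has natural numbers.
\item[(b)] In general, there is a classical axiom $\varphi$ such that $\T[K] + \varphi$ has natural numbers.
\item[(c)] For some such $K$, the theory $\T[K]$ alone does not have natural numbers.
\end{enumerate}
\end{theorem}

Homotopy groups are taken at all base points.
To recognize the two cases, we use the following theorem of Serre~\cite{serre}.
A simply connected finite complex $L$ has finite homotopy groups exactly if it has finite reduced integral homology groups.
Otherwise, for the least $n \geq 1$ with $H_n(L)$ infinite, the Hurewicz map $\pi_n(L) \to H_n(L)$ has finite kernel and cokernel.

\begin{lemma}\label{lem:serre}
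A connected finite complex has finite homotopy groups exactly if it is simply connected and has finite reduced homology groups.
\end{lemma}

\begin{proof}
Suppose that $K$ has finite homotopy groups.
Its universal cover is a finite complex with finite reduced homology, so it has Euler characteristic $1$.
This is a multiple of the order of $\pi_1(K)$, so $K$ is simply connected.
The rest is Serre's theorem.
\end{proof}

Together, these statements give the classification.

\begin{corollary}
For a finite complex $K$, the following are equivalent:
\begin{enumerate}
\item $\T[K] + \varphi$ has natural numbers for some classical axiom $\varphi$,
\item $K$ has an infinite homotopy group,
\item some component of $K$ has nontrivial fundamental group or nontrivial reduced rational homology.
\end{enumerate}
If the fundamental groups of $K$ are virtually solvable, they are also equivalent to $\T[K]$ having natural numbers. \qed
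\end{corollary}

Thus $\T[\mathbb{RP}^2]$ and $\T[S^n]$ for $n \geq 1$ have natural numbers, while $\T[\Sigma\mathbb{RP}^2]$ does not.
We prove Theorem~\ref{thm:negative} in Section~\ref{sec:negative} and Theorem~\ref{thm:positive} in Section~\ref{sec:positive}.

\section{An ultrapower modality}

Fix a non-principal ultrafilter $\F$ on the set $\omega$ of external natural numbers.
The ultraproduct of a sequence of spaces is the filtered colimit
\[
\textstyle\prod_\F X_k \defeq \operatorname{colim}_{J \in \F} \prod_{k \in J} X_k.
\]
This operation commutes with finite limits, and on $\pi_0$ and homotopy groups it is the ordinary ultraproduct.
Hence it preserves finite sums, $n$-connected maps, and $n$-truncated maps.

Topologize $\omega \cup \{\infty\}$ by making the points of $\omega$ open and taking the sets $J \cup \{\infty\}$ with $J \in \F$ as the neighborhoods of $\infty$.
Let $\E$ be the $\infty$-topos of sheaves of spaces on it.
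For a sheaf $X$, we write $X_k$ and $X_\infty$ for its stalks.

\begin{lemma}
A map in $\E$ is an equivalence if it is one on all stalks.
\end{lemma}

\begin{proof}
For $J \subseteq \omega$, we have $X(J) \simeq \prod_{k \in J} X_k$.
For $J' \subseteq J$ in $\F$, the sheaf condition gives
\[
X(J \cup \{\infty\}) \simeq X(J' \cup \{\infty\}) \times_{X(J')} X(J).
\]
Taking the filtered colimit over $J'$, we see that $X(J \cup \{\infty\})$ is the pullback of $X_\infty \to \prod_\F X_k \leftarrow \prod_{k \in J} X_k$.
\end{proof}

We use the following semantics.
Shulman~\cite{shulman} shows that every Grothendieck $\infty$-topos is presented by a model of Martin-L\"of type theory with function extensionality, a natural number type $\N$, and univalent universes $\U_l$.
The universes are indexed by sufficiently large inaccessible cardinals $\kappa_l$, contain $\N$, and are closed under the basic type formers.
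By Stenzel~\cite[Theorem~3.21]{stenzel}, $\U_l$ classifies the relatively $\kappa_l$-compact maps.
So the universes of $\E$ contain, up to equivalence, the subterminal objects and the constant sheaves on finite complexes.
They are also closed under truncations and pushouts, up to equivalence.
This makes $\E$ a model of $\T$.

Let $P$ be the proposition given by the open set $\omega$, and put $\md X \defeq (P \to X)$.
A type $X$ is \emph{modal} if $X \to \md X$ is an equivalence.
This is an open modality, so it is lex and accessible.
We recall the following from~\cite{rss}.
Modal types include $\one$ and are closed under dependent sums and identity types.
A product of modal types, indexed by any type, is modal.
The type of modal types in $\U_l$ is itself modal.

Externally, the sheaf $\md X$ sends an open set $V$ to $X(V \cap \omega)$.
Its stalks are therefore
\[
(\md X)_k \simeq X_k, \qquad \textstyle(\md X)_\infty \simeq \prod_\F X_k.
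\]
A family $X \to \Gamma$ consists of modal types exactly if $X \to \md X \times_{\md \Gamma} \Gamma$ is an equivalence.

\begin{lemma}\label{lem:modal}
The following hold in $\E$.
\begin{enumerate}
\item The constant sheaf on a space with finitely many components and finite homotopy groups is modal.
\item The type $\N$ is not modal.
\item The type $\zero$ is modal, and modal types are closed under binary sums.
\item Modal types are closed under $n$-truncation.
\item Modal types are closed under M-types.
\item In the context $P$, excluded middle, choice, and all true sentences of arithmetic hold.
\end{enumerate}
\end{lemma}

\begin{proof}
The constant sheaf on $K$ is modal exactly if the diagonal $K \to \prod_\F K$ is an equivalence.
The diagonal from a set to its ultrapower is bijective if the set is finite, and it is not surjective for $\omega$.
This proves (1) and (2), as $\N$ is the constant sheaf on $\omega$.
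By (1), both $\zero$ and $\one \sqcup \one$ are modal.
A binary sum is a dependent sum over $\one \sqcup \one$, which gives (3).

For (4), it suffices to treat an arbitrary modal family $X \to \Gamma$.
Factor it as an $n$-connected map $X \to W$ followed by an $n$-truncated map $W \to \Gamma$.
Both classes of maps are detected on stalks, so $\md$ preserves them.
They are also stable under pullback.
Hence
\[
X \simeq \md X \times_{\md \Gamma} \Gamma \longrightarrow \md W \times_{\md \Gamma} \Gamma \longrightarrow \Gamma
\]
is another such factorization.
By uniqueness, $W \to \md W \times_{\md \Gamma} \Gamma$ is an equivalence.

For (5), we use the construction of M-types in~\cite{acs}, which is available since $\E$ has $\N$.
The M-type of $A$ and $B$ is the limit of the tower with $W_0 \defeq \one$ and $W_{k+1} \defeq \sum_{a : A} (B(a) \to W_k)$.
If $A$ is modal, then so is every $W_k$, by induction on $k : \N$.
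The limit is built from the $W_k$ by products, dependent sums, and identity types, so it is modal.

For (6), the slice of $\E$ over $P$ is the $\omega$-th power of the $\infty$-category of spaces.
There, the type formers are computed separately at each $k \in \omega$ and at each point of the context.
So the claims reduce to the corresponding facts in the metatheory.
\end{proof}

\section{First direction: finite homotopy groups}\label{sec:negative}

The modal types of a lex modality form a model of type theory~\cite{rss,crs}.
We use this only for an initial segment of the universes.

\begin{construction}
The model $\E_m$ has the contexts, types, terms, and basic type formers of $\E$.
Its universes are
\[
\U'_l \defeq
\begin{cases}
\sum_{A : \U_l} (A \text{ is modal}) & \text{if } l \leq m,\\
\U_l & \text{if } l > m.
\end{cases}
\]
For $l \leq m$, a code is decoded via its first component.

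Each $\U'_l$ is a subtype of a univalent universe, hence univalent.
It is closed under the basic type formers and truncations by the facts recalled above and Lemma~\ref{lem:modal}.
The truncations are those of $\E$, so they keep their universal property with respect to all types.
For $l < m$, the type $\U'_l$ is modal and so has a code in $\U'_{l+1}$.
For $l \geq m$, having such a code imposes no condition.
The lifting maps are those of $\E$, forgetting the second component when passing from level $m$ to level $m+1$.
Thus $\E_m$ is a model of $\T$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
We first check that $\E_m$ validates the additional axioms.

Let $K$ be a finite complex with finite homotopy groups.
The constant sheaf on $K$ is the colimit in $\E$ of the constant diagram with value $\one$.
The interpretation of $X^K$ is the corresponding limit, since it is given by the same Reedy construction.
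So the constant sheaf has the universal property of $|K|$ with respect to all types.
It lies in $\U'_0$ by Lemma~\ref{lem:modal}(1).

M-types exist in every $\U'_l$ by Lemma~\ref{lem:modal}(5).
For a proposition $A$, the type $\neg A \sqcup \neg\neg A$ is modal by Lemma~\ref{lem:modal}(3).
It is inhabited assuming $P$ by Lemma~\ref{lem:modal}(6), hence it is inhabited.

In the context $P$, every type is modal, so the projections $\U'_l \to \U_l$ are equivalences.
In this context, $\E_m$ therefore validates all axioms of $\Tcl$.
It follows that the interpretation of any $\varphi \in \Phi$ is inhabited assuming $P$.
This interpretation lies in $\U'_m$, so it is modal, and hence inhabited.

Now suppose that a closed type $N : \U_m$ provably has induction for $\U_{m+1}$.
Its interpretation is modal.
It has induction for $\U'_{m+1} = \U_{m+1}$, which contains the type $\N$ of $\E$.
Recursion gives maps between $N$ and $\N$ in both directions that preserve zero and successor, and induction shows that they are inverse.
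So $\N$ is modal, contradicting Lemma~\ref{lem:modal}(2).
\end{proof}

\section{Approximating the natural numbers}

We return to the theory $\T$.
We first show that it has an infinite set with a good successor function.
The proof is the usual shortening of inductive predicates, as in~\cite{nelson}.

\begin{lemma}\label{lem:infinite}
There is a closed set $D$ with $D \simeq \one \sqcup D$.
\end{lemma}

\begin{proof}
Consider the set $\mathsf{Ch} \defeq \prod_{X : \Set_0} (X \to X) \to X \to X$ in $\U_1$.
It has the operations
\begin{align*}
0 &\defeq \lambda X\,f\,x.\ x,\\
S(k) &\defeq \lambda X\,f\,x.\ f(k\,X\,f\,x),\\
p(k) &\defeq \lambda X\,f\,x.\ \mathsf{fst}\bigl(k\ (X \times X)\ (\lambda (a, b).\,(b, f b))\ (x, x)\bigr).
\end{align*}
Call $Q : \mathsf{Ch} \to \Prop_1$ \emph{inductive} if it holds at $0$ and is preserved by $S$.
Let $D$ be the subset of $\mathsf{Ch}$ on which all inductive predicates hold.
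It contains $0$ and is closed under $S$.

Unfolding the definitions gives $p(0) = 0$, $p(S0) = 0$, and $p(SSk) = S(p(Sk))$.
So the predicate $p(Sk) = k$ is inductive, and $S$ is injective on $D$.
Evaluating at a constant endomap of $\one \sqcup \one$ shows that $Sk \neq 0$.
If $Q$ is inductive, then so is the conjunction of
\[
Q(k), \qquad Q(pk), \qquad p(Sk) = k, \qquad k = 0 \text{ or } k = S(pk).
\]
Hence $D$ is closed under $p$, and every element of $D$ is $0$ or the successor of an element of $D$.
Thus $[0, S] : \one \sqcup D \to D$ is a bijection of sets.
\end{proof}

Next, we isolate what has to be proved about a candidate for the natural numbers.

\begin{definition}
A \emph{weak number set} is a set $M$ with an equivalence $[0, S] : \one \sqcup M \to M$ and a proposition-valued relation $<$ such that
\[
\neg(x < 0), \qquad x < Sx, \qquad x < y \to x < Sy, \qquad Sx < Sy \to x < y.
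\]
A predicate $Q$ on $M$ is \emph{invariant} if $Q(x) \leftrightarrow Q(Sx)$ for all $x$.
\end{definition}

The next lemma and its proof are due to Sattler and W\"arn~\cite{sw}, who formulate them for the non-negative part of an integer type.
We include the argument in the form that we need.

\begin{lemma}\label{lem:reversible}
Let $M$ be a closed weak number set in an extension of $\T$.
Suppose that, for each $l$, it is provable that every invariant $Q : M \to \Prop_l$ with $Q(0)$ holds everywhere.
Then $M$ has induction for every universe.
\end{lemma}

\begin{proof}
Let $C$, $c_0$, and $c_S$ be given.
For $u : M$, put $F(u) \defeq \prod_{x : M} (x < u) \to C(x)$.
We omit the witnesses of $<$.
There is a restriction map $\res_u : F(Su) \to F(u)$.
Case distinction on $x$ gives a map $\ext_u : F(u) \to F(Su)$ with
\[
\ext_u(f)(0) = c_0, \qquad \ext_u(f)(Sx) = c_S(x, f(x)).
\]
The same case distinction shows that $\ext_u \circ \res_u = \res_{Su} \circ \ext_{Su}$.

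Write $\fix(t) \defeq \sum_f (t(f) = f)$ and $R(u) \defeq \fix(\res_u \circ \ext_u)$.
Contracting singletons in two ways in
\[
\textstyle\sum_{f : F(u)} \sum_{f' : F(Su)} (\ext_u(f) = f') \times (\res_u(f') = f)
\]
gives $R(u) \simeq \fix(\ext_u \circ \res_u) \simeq R(Su)$.
This equivalence acts by $\ext_u$ on first components.
So contractibility of $R(u)$ is an invariant predicate.
It holds at $0$ because $F(0)$ is contractible, hence it holds everywhere.

Let $f_u : F(u)$ be the first component of the center of $R(u)$.
By contractibility of $R(Su)$, we have $f_{Su} = \ext_u(f_u)$.
Define $g(x) \defeq f_{Sx}(x)$.
Then $g(0) = \ext_0(f_0)(0) = c_0$ and $g(Sx) = \ext_{Sx}(f_{Sx})(Sx) = c_S(x, g(x))$.
\end{proof}

\section{Second direction: infinite homotopy groups}\label{sec:positive}

\subsection{Delooping subgroups}

We need Eilenberg--MacLane spaces, but may not use higher inductive types to build them.
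Instead, we find them inside universes, using the description of higher loops in a universe by Kraus and Sattler~\cite{ks}.
Related constructions appear in~\cite{bcfr,warn}.

\begin{lemma}\label{lem:deloop}
Let $n \geq 1$, and let $A$ be a group, abelian if $n \geq 2$.
In $\T$, we can construct a pointed $n$-type $B$ with $\Omega^n B \cong A$ and the following property.
For every subgroup $H$ of $A$, in any universe, there is a pointed $n$-type $B'$ with a pointed map $i : B' \to B$ such that $\Omega^n i$ is an embedding with image $H$.
\end{lemma}

\begin{proof}
For $n = 1$, let $B$ be the type of $A$-torsors.
Let $B'$ be the component of $(A, H)$ in the type of torsors equipped with a subset, and let $i$ forget the subset.
The automorphisms of the torsor $A$ are the translations, and those preserving $H$ are the translations by elements of $H$.

For abelian $A$, we continue by external induction on $n$.
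We maintain that $B$ and $B'$ are connected and that evaluation at the base point
\begin{equation}\label{eq:central}
\Bigl(\textstyle\prod_{x : B} \Omega^n(B, x)\Bigr) \longrightarrow \Omega^n B
\end{equation}
is an equivalence, and likewise for $B'$.
This holds for $n = 1$.
Indeed, the map is injective by connectedness.
It is surjective because the loop group is abelian, so that the conjugate of a loop by a path to $x$ does not depend on the path.

For the step, let $E$ be the type of $n$-types in a universe containing $B$, pointed at $B$.
Let $E'$ be the type of triples $(X, X', j)$ where $X : E$, where $X'$ is an $n$-type in a universe containing $B'$, and where $j : X' \to X$.
We point it at $(B, B', i)$.
Both $E$ and $E'$ are $(n+1)$-types.
By univalence and function extensionality, we have group isomorphisms
\[
\Omega^{n+1} E \cong \Omega^n(B \to B, \mathsf{id}) \cong \textstyle\prod_{x : B} \Omega^n(B, x) \cong A.
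\]
Similarly, $\Omega E'$ is the pullback of $(B' \simeq B') \to (B' \to B) \leftarrow (B \simeq B)$.
So $\Omega^{n+1} E'$ is the set of pairs of $\alpha' : \prod_{x : B'} \Omega^n(B', x)$ and $\alpha : \prod_{x : B} \Omega^n(B, x)$ such that $i$ sends $\alpha'(x)$ to $\alpha(i(x))$ for all $x : B'$.
This condition is a proposition and $B'$ is connected, so it suffices to impose it at the base point.
By~\eqref{eq:central}, the set of such pairs is $H$, and the projection $E' \to E$ induces the inclusion of $H$ in $A$.

Finally, replace $(E, e)$ by its simply connected cover $\sum_{x : E} \| e = x \|_0$, and do the same for $E'$.
This is functorial, preserves $(n+1)$-types, and does not change $\Omega^{n+1}$.
It ensures~\eqref{eq:central} in dimension $n+1$, because the sections of a family of sets over a pointed simply connected type are equivalent to the fiber at the base point.
\end{proof}

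\subsection{Subgroups from cohomology classes}

The following statement is our only use of the universal property of $|K|$ apart from Lemma~\ref{lem:covering}.

\begin{proposition}\label{prop:subgroup}
Consider an extension of $\T$ that has a pointed finite complex $K$.
Suppose that we are given:
\begin{itemize}
\item a closed group $A$ and an external group $G$, both abelian if $n \geq 2$,
\item generators $g_1, \ldots, g_r$ of $G$ and a homomorphism $\rho : G \to \pi_0 \tm{A}$,
\item a pointed map $\chi : K \to K(G, n)$.
\end{itemize}
Then there is a closed subgroup $I$ of $A$ such that:
\begin{enumerate}
\item for each $s \in \pi_n(K)$, it is provable that $\rho(\chi_* s)$ lies in $I$,
\item for each $l$, it is provable that $I$ is contained in every subgroup $H : A \to \Prop_l$ that contains $\rho(g_1), \ldots, \rho(g_r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a pointed $n$-truncated space $W$, pointed homotopy classes of maps $K(G, n) \to W$ correspond to homomorphisms $G \to \pi_n(W)$.
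Take $B$ from Lemma~\ref{lem:deloop}.
Since $\pi_n \tm{B} \cong \pi_0 \tm{A}$, the homomorphism $\rho$ determines a pointed map $\varepsilon : K(G, n) \to \tm{B}$.
Under~\eqref{eq:pointed}, the composite $\varepsilon \circ \chi$ corresponds to a closed pointed map $f : |K| \to_* B$.
Let $I$ be the image of the homomorphism
\[
\Omega^n f : \Omega^n |K| \to \Omega^n B \cong A.
\]
The map $K \to \tm{|K|}$ sends $s \in \pi_n(K)$ to a closed term of $\Omega^n |K|$, and $\Omega^n f$ sends this term to $\rho(\chi_* s)$.
This proves (1).

For (2), let $\Gamma$ be the context declaring a subgroup $H : A \to \Prop_l$ that contains the elements $\rho(g_j)$.
Take $i : B' \to B$ from Lemma~\ref{lem:deloop} in this context.
Then $\pi_n \tm{B'}_\Gamma$ is a subgroup of $\pi_n \tm{B}_\Gamma$, and it contains the images of the generators of $G$.
So the composite of $\varepsilon$ with the weakening map $\tm{B} \to \tm{B}_\Gamma$ lifts, up to pointed homotopy, to a map $\varepsilon' : K(G, n) \to \tm{B'}_\Gamma$.
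Under~\eqref{eq:pointed}, the composite $\varepsilon' \circ \chi$ corresponds to some $f' : |K| \to_* B'$ in context $\Gamma$.
By naturality, $i \circ f'$ and $f$ are identified as pointed maps.
Hence $\Omega^n f$ factors through $\Omega^n i$, whose image is $H$.
\end{proof}

Note that $I$ is chosen before the level $l$.
This is what the predicative version of Dedekind's definition fails to achieve.

\subsection{Virtually solvable fundamental groups}

\begin{lemma}\label{lem:class}
Let $K$ be a finite complex with virtually solvable fundamental groups and an infinite homotopy group.
There is a pointed connected finite covering $L$ of a component of $K$, with $n \geq 1$, a pointed map $\chi : L \to K(\Z, n)$, and $s \in \pi_n(L)$ such that $\chi_* s > 0$.
\end{lemma}

\begin{proof}
Pass to a component with an infinite homotopy group.
Suppose first that its fundamental group is infinite.
Choose a solvable subgroup of finite index, and take the last term of its derived series that has finite index.
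This term is finitely generated and has infinite abelianization, so it surjects onto $\Z$.
We take the corresponding covering and $n = 1$.

Otherwise, let $L$ be the universal cover.
By Serre's theorem, there is $n$ such that $H_n(L)$ is infinite and the image of $\pi_n(L)$ has finite index in it.
Since $H_n(L)$ is finitely generated, it has a nonzero homomorphism to $\Z$, and this is nonzero on the image of $\pi_n(L)$.
By the universal coefficient theorem, it is induced by a map $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(a)]
Take $D$ from Lemma~\ref{lem:infinite}.
As in~\cite{sw}, we form the set $Y \defeq D \sqcup \one \sqcup D$, with summands $Y^-$, $\{y_0\}$, and $Y^+$.
The equivalence $D \simeq \one \sqcup D$ gives a permutation $\sigma$ of $Y$ that maps $Y^-$ onto $Y^- \sqcup \{y_0\}$ and $\{y_0\} \sqcup Y^+$ onto $Y^+$.
Let $A$ be the center of the centralizer of $\sigma$ in $\Aut(Y)$.
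This is a closed abelian group containing $\sigma$.

Choose $L$, $\chi$, and $s$ as in Lemma~\ref{lem:class}, and put $d \defeq \chi_* s$.
By Lemma~\ref{lem:covering}, the theory $\T[K]$ has $L$.
Apply Proposition~\ref{prop:subgroup} to $L$, with $G = \Z$ and $\rho(1) = \sigma$.
We obtain a subgroup $I$ of $A$ that contains $\sigma^d$ and lies in every subgroup containing $\sigma$.
Hence
\[
Z \defeq I \cup I\sigma \cup \cdots \cup I\sigma^{d-1}
\]
is a subgroup that contains $\sigma$ and lies in every subgroup containing $\sigma$, of any level.

Let $M$ consist of those $y$ in $\{y_0\} \sqcup Y^+$ with $y = g(y_0)$ for some $g$ in $Z$.
Put $0 \defeq y_0$ and let $S$ be the restriction of $\sigma$.
The orbit of $y_0$ under $Z$ is closed under $\sigma$ and $\sigma^{-1}$, so $[0, S] : \one \sqcup M \to M$ is an equivalence.

Define $x < y$ to mean that $g^{-1}(x)$ lies in $Y^-$ for some $g$ in $Z$ with $g(y_0) = y$.
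The point $g^{-1}(x)$ does not depend on the choice of $g$: as $Z$ is abelian, an element fixing $y_0$ fixes its whole orbit.
The axioms of a weak number set now follow.
For $\neg(x < 0)$, take $g$ to be the identity.
For the others, represent $Sy$ by $\sigma g$.
Then $x < Sx$ holds because $\sigma^{-1}(y_0)$ lies in $Y^-$.
We have $x < y \to x < Sy$ because $\sigma^{-1}$ preserves $Y^-$.
We have $Sx < Sy \to x < y$ because $(\sigma g)^{-1}(\sigma x) = g^{-1}(x)$.

Let $Q$ be an invariant predicate on $M$ with $Q(0)$.
Extend it to $Y$ by
\[
Q'(y) \defeq (y \in M \to Q(y)).
\]
Then $Q'(\sigma y)$ implies $Q'(y)$, since $M$ is closed under $\sigma$.
Conversely, assume $Q'(y)$ and $\sigma y \in M$.
Either $\sigma y = 0$ or $y \in M$, and in both cases we get $Q(\sigma y)$.
So the subgroup of those $g : A$ with $Q'(y) \leftrightarrow Q'(gy)$ for all $y$ contains $\sigma$.
It therefore contains $Z$.
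Since $Q'(y_0)$ holds, $Q$ holds on all of $M$.
We conclude by Lemma~\ref{lem:reversible}.
\end{proof}

\subsection{Arbitrary fundamental groups}

An infinite finitely presented group need not be provably infinite.
This is the information that the axiom $\varphi$ supplies.

\begin{proof}[Proof of Theorem~\ref{thm:positive}(b)]
By part (a) and Lemma~\ref{lem:covering}, we may assume that $K$ is connected and that $G \defeq \pi_1(K)$ is infinite.
Fix a finite presentation of $G$ with generators $g_1, \ldots, g_r$ closed under inverses.
Let $\varphi$ be the type of the following data in $\U_0$:
\begin{itemize}
\item a weak number set $M_0$,
\item a set $Y$ with permutations $a_1, \ldots, a_r$ satisfying the relations of $G$,
\item a map $\ell : Y \to M_0$ such that, for all $y$ and $j$, the elements $\ell(y)$ and $\ell(a_j y)$ are equal or one is the successor of the other,
\item a section $\gamma$ of $\ell$ such that, for all $x$, we have $\gamma(Sx) = a_j(\gamma(x))$ for some $j$.
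\end{itemize}
This is a classical axiom.
In $\Tcl$, take $M_0 \defeq \N$, let $Y$ be the group with the given presentation, and let $a_j$ be left multiplication by $g_j$.
Let $\ell$ be the word length, which is definable by excluded middle.
That $Y$ is infinite is a true sentence of arithmetic.
So K\H{o}nig's lemma gives an infinite geodesic ray starting at the identity, and we let $\gamma$ be the lexicographically first one.

Now work in $\T[K] + \varphi$.
Apply Proposition~\ref{prop:subgroup} with $n = 1$, the group $A \defeq \Aut(Y)$, the homomorphism $\rho(g_j) \defeq a_j$, and the canonical map $K \to K(G, 1)$.
We obtain a subgroup $I$ that contains the $a_j$ and lies in every subgroup containing them.
Let $M$ consist of those $x : M_0$ with $\gamma(x) = a(\gamma(0))$ for some $a$ in $I$.
Then $0 \in M$, and $x \in M$ exactly if $Sx \in M$.
So $M$ is again a weak number set.

Let $Q$ be an invariant predicate on $M$ with $Q(0)$.
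Then $Q'(x) \defeq (x \in M \to Q(x))$ is an invariant predicate on $M_0$.
By the condition on $\ell$, each $a_j$ preserves and reflects the predicate $Q' \circ \ell$ on $Y$.
The permutations that do so form a subgroup, which therefore contains $I$.
Since $Q' \circ \ell$ holds at $\gamma(0)$, it holds at $\gamma(x)$ for every $x \in M$.
As $\ell(\gamma(x)) = x$, this gives $Q(x)$.
We conclude by Lemma~\ref{lem:reversible}.
\end{proof}

For the last part, we use a theorem of Novikov~\cite{vkf}.
There is a computable sequence of triangulated homology $5$-spheres for which simple connectivity is undecidable.
Deleting an open top-dimensional simplex gives a computable sequence of finite acyclic complexes $K_w$ with the same property.

\begin{proof}[Proof of Theorem~\ref{thm:positive}(c)]
The set of $w$ for which $K_w$ is simply connected is recursively enumerable and undecidable.
So its complement $V$ is not recursively enumerable.

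Let $W$ be the set of $w$ such that, for some $m$, some closed type in $\U_m$ has induction for $\U_{m+1}$ provably in $\T[K_w]$.
This set is recursively enumerable, because the axioms of $\T[K_w]$ are computable from $w$.
A simply connected $K_w$ is contractible, so Theorem~\ref{thm:negative} gives $W \subseteq V$.
Hence there is some $w$ in $V$ but not in $W$.
For this $w$, the theory $\T[K_w]$ does not have natural numbers, while $K_w$ has an infinite homotopy group by Lemma~\ref{lem:serre}.
\end{proof}

\end{document}
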